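\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\el}{\mathfrak e}
\newcommand{\R}{\mathbf R}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Positive entropy via separatrix crossing]{Positive-entropy geodesic flows on nilmanifolds via separatrix crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butler proved that two standard left-invariant metrics on compact quotients of the six-dimensional group $T_4$ have positive topological entropy. We show that for two five-dimensional nilpotent groups \emph{every} left-invariant riemannian or sub-riemannian metric has positive entropy, with horseshoes on \emph{every} regular co-adjoint orbit. Five is the least possible dimension.

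We also determine all left-invariant metrics of zero entropy for the nilpotent groups of dimension at most five, for thirty of the thirty-four of dimension six, for the metabelian ones with two generators, and for the free ones. The horseshoes come from a criterion for slow--fast hamiltonian systems that involves only the areas enclosed by the fast orbits.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma=D\backslash G$ be the quotient of a simply connected nilpotent Lie group by a lattice, and let $\g$ be the Lie algebra of $G$. By a \emph{metric} we mean a left-invariant riemannian or bracket-generating sub-riemannian metric. Its hamiltonian is a non-negative quadratic form $h$ on $\g^*$ that is positive definite on the annihilator of $\g'=[\g,\g]$. Its \emph{entropy} is the topological entropy of the hamiltonian flow on $\{h=\frac12\}\subset T^*\Sigma$. When this level is not compact, we take the supremum over its compact invariant subsets. Butler and Gelfreich \cite{BG,B14} ask:

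\begin{question}\label{q:main}
For which pairs $(\Sigma,h)$ does the entropy vanish?
\end{question}

It vanishes for riemannian metrics on two-step nilmanifolds \cite{B03a}. The first examples of positive entropy had dimension nine \cite{B03b}. Six-dimensional examples were found in \cite{BG} on the group $T_4$ of unipotent upper triangular $4\times4$ matrices, whose standard Carnot metric was known to be algebraically non-integrable \cite{MSS}. Butler \cite{B14} then proved that the standard riemannian and Carnot metrics of $T_4$ have positive entropy. He did so by finding horseshoes on an open set of co-adjoint orbits, for diagonal metrics subject to one relation. For other groups, Lokutsievskii and Sachkov \cite{LS} proved non-integrability for free Carnot groups of step at least four. Kruglikov, Vollmer and Lukes-Gerakopoulos \cite{KVL} excluded an additional polynomial integral of low degree for several Carnot metrics of rank two. They also showed that the most symmetric Carnot metric on the algebra $\el$ below is integrable.

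We use de Graaf's names \cite{dG} for the algebras of dimension at most six. Three of them will be prominent:
\begin{align*}
L_{5,5}&:\ [X_1,X_2]=X_3,\quad [X_1,X_3]=[X_2,X_4]=X_5;\\
L_{5,6}&:\ [X_1,X_2]=X_3,\quad [X_1,X_3]=X_4,\quad [X_1,X_4]=[X_2,X_3]=X_5;\\
\el=L_{6,21}(1)&:\ [X_1,X_2]=X_3,\quad [X_1,X_3]=X_4,\quad [X_2,X_3]=X_5,\\
&\phantom{:\ \ }[X_1,X_4]=[X_2,X_5]=X_6.
\end{align*}

\begin{theorem}\label{thm:class}
Suppose that $\g$ is free nilpotent, or is metabelian with two generators, or has dimension at most six. In the last case exclude the four six-dimensional algebras of step three with one-dimensional centre. Then a metric on $\Sigma$ has zero entropy if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\g$ has step at most two;
\item[(b)] every co-adjoint orbit has dimension at most two;
\item[(c)] $\g\cong\el$ and $h$ is invariant under a circle of automorphisms.
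\end{enumerate}
In particular, a metric on a nilmanifold of dimension at most five has positive entropy if and only if $\g$ is $L_{5,5}$ or $L_{5,6}$.
\end{theorem}

The entropy is carried by the Euler vector field $E_h$, the reduction of the geodesic flow to $\g^*$. By a \emph{horseshoe} we mean the hyperbolic set created by a transverse homoclinic orbit to a hyperbolic periodic orbit. For $L_{5,5}$ and $L_{5,6}$ the regular co-adjoint orbits are the hyperplanes on which $X_5$ is a non-zero constant.

\begin{theorem}\label{thm:five}
Let $h$ be any metric on $L_{5,5}$ or $L_{5,6}$, and let $\mathcal O$ be any regular co-adjoint orbit. Then $E_h|\mathcal O$ has a horseshoe on every sufficiently high energy level, and it has no real-analytic first integral independent of $h$.
\end{theorem}

In comparison with \cite{B14}, the dimension drops from six to its minimum, and the restrictions on the metric and on the regular orbit disappear. Theorem \ref{thm:class} also yields sixteen groups of dimension six on which every metric has positive entropy. This property passes to extensions. It holds, for instance, for the maximal unipotent subgroups of the split groups of types $B_n$ $(n\ge3)$, $F_4$ and $G_2$.

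The proofs rest on the observation that, on suitable co-adjoint orbits, $E_h$ is a slow--fast system whose limit hardly depends on the metric. The fast motion has a figure-eight separatrix. An orbit can wait near the saddle for a long time and so change its adiabatic invariant by an amount of order one. Near the place where the figure eight is largest, the number of fast turns before the next visit to the saddle cannot be independent of that invariant. These two facts produce a horseshoe.

The four excluded algebras are $L_{6,10}$, $L_{6,19}(\pm1)$ and $L_{6,20}$. The Lie algebra of $T_4$ is one of them, so the theorems of \cite{B14} are neither used nor reproved here. The following case seems the hardest.

\begin{question}
Does $L_{6,20}$ carry a metric of zero entropy?
\end{question}

\subsection{Outline}
Section \ref{sec:bg} reduces the problem to $\g^*$ and treats cases (a)--(c). Section \ref{sec:avg} proves the horseshoe criterion for a general slow--fast system. Section \ref{sec:app} checks the criterion for four limit systems and deduces Theorems \ref{thm:class} and \ref{thm:five}.

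\section{Background}\label{sec:bg}

\subsection{Reduction to the Euler equation}
Regard elements of $\g$ as linear functions on $\g^*$, with $\{X,X'\}=[X,X']$. The Euler equation is $\dot F=\{h,F\}$; other sign conventions only reverse time. Since $E_h$ is homogeneous, the maps $\mu\mapsto t\mu$, $t\neq0$, preserve it up to a constant time change. Hence all positive energy levels in $\g^*$ are equivalent. A \emph{chart} will mean an embedding of a symplectic $4$-manifold in $\g^*$ that is Poisson up to a constant factor.

\begin{lemma}\label{lem:red}
{\rm(i)} If $K\subset\g^*$ is compact and invariant, the flows on $\Sigma\times K\subset T^*\Sigma$ and on $K$ have the same topological entropy.

{\rm(ii)} If the Euler field of every metric on a quotient $\g/\mathfrak n$ has a horseshoe, then the same is true for $\g$.
\end{lemma}

\begin{proof}
The upper central series presents $\Sigma\times K\to K$ as a tower of principal torus bundles. At each stage the flow commutes with the torus, so (i) follows from \cite[Theorem 19]{Bow}. For (ii), $\mathfrak n^\perp=(\g/\mathfrak n)^*$ is a Poisson subspace, and $h$ restricts to a metric on it.
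\end{proof}

\subsection{Metabelian algebras with two generators}\label{ssec:mag}
For these algebras the Euler equation describes a charged particle in the plane; compare \cite{BLP}. Assume $\g'\ne0$. Completing squares gives
\[
2h=F_1^2+F_2^2+Q,
\]
where $F_1,F_2$ generate $\g$ and $Q$ is a quadratic form on $(\g')^*$. The plane spanned by $F_1,F_2$ is $dh((\g')^\perp)$, so it is determined by $h$. The operators $\operatorname{ad}F_i$ commute on $\g'$ and generate it from $[F_1,F_2]$. Therefore
\[
\mu\longmapsto B(r)=\big\langle\mu,\ \exp(r_1\operatorname{ad}F_1+r_2\operatorname{ad}F_2)[F_1,F_2]\big\rangle
\]
identifies $(\g')^*$ with a translation-invariant space $\B$ of polynomials on the euclidean plane. This space determines $\g$.

Fix $B\in\B$. Send $(r,v)\in\R^4$ to the covector that has $F_i=v_i$ and restricts to $B(r+\cdot)$ on $\g'$. This map is Poisson for
\begin{equation}\label{eq:mag}
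\{v_i,r_j\}=\delta_{ij},\qquad \{r_1,r_2\}=0,\qquad \{v_1,v_2\}=B(r),
\end{equation}
and $2h=|v|^2+Q(B(r+\cdot))$. It is a chart unless $B$ is a function of one linear form.

If $B(r)=\epsilon\tilde B(\epsilon r)$, we use $\epsilon r$ as the position variable and rescale time. The bracket becomes \eqref{eq:mag} with $\tilde B$ in place of $B$, and
\begin{equation}\label{eq:scale}
2h=|v|^2+\text{a fixed quadratic form in the functions }\epsilon^{1+|m|}\partial^m\tilde B .
\end{equation}

\begin{lemma}\label{lem:types}
At least one of the following holds, where $(x,y)$ are suitable oriented orthonormal coordinates:
\begin{enumerate}
\item $\B$ consists of affine functions, or $\B\subset\R[x]$;
\item $\B$ contains $y+cx^k$ for some $c\ne0$ and $k\ge2$;
\item $\B$ contains a non-degenerate quadratic form that is not a multiple of $|r|^2$;
\item $\B$ is spanned by $1,x,y,|r|^2$.
\end{enumerate}
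In case {\rm(1)} condition {\rm(b)} holds. In case {\rm(4)}, $\g\cong\el$. Condition {\rm(c)} holds exactly when {\rm(4)} holds and $Q$ is rotation-invariant.
\end{lemma}

\begin{proof}
Suppose that (1) fails. Let $\B_2\neq0$ be the space spanned by the leading forms of the quadratic elements of $\B$.

If $\B_2$ contains a non-degenerate form, then $\B$ contains all affine functions, and hence contains $\B_2$. As non-degeneracy is an open condition, either (3) holds or $\B_2=\R|r|^2$. A binary cubic form with linearly dependent partial derivatives is a cube. So in the second case $\B$ has no cubic element, and (4) holds.

Otherwise $\B_2=\R x^2$, and $1,x\in\B$. Differentiating an element that depends on $y$ produces some $y+g(x)\in\B$. If $\deg g\ge2$, subtracting a combination of its derivatives gives (2). If not, then $y\in\B$, and so $y+x^2\in\B$.

In case (1), either the centre of $\g$ has codimension at most three, or $\g$ has an abelian ideal of codimension one. Each implies (b). For $\el$, the space $\B$ is spanned by the affine functions and a definite quadratic form, and conversely. A circle of automorphisms preserving $h$ acts faithfully by rotations on the plane of $F_1,F_2$, and it preserves $\B$ and $Q$. Conversely, in case (4) these rotations extend to automorphisms.
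\end{proof}

\begin{lemma}\label{lem:zero}
In cases {\rm(a)}, {\rm(b)} and {\rm(c)} the entropy is zero.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:red} and the variational principle, it suffices to consider a compactly supported ergodic measure of $E_h$. Co-adjoint orbits are closed and diffeomorphic to euclidean spaces, so the measure lives on one of them.

In case (a) the orbit is an affine space and the flow is affine. On an orbit of dimension at most two, the measure lives on a fixed point or a periodic orbit, by the Poincar\'e--Bendixson theorem. On a four-dimensional orbit in case (c), a translation makes $B$ radial, and then the potential is radial too. Modulo rotations the system has one degree of freedom. A recurrent orbit is therefore a relative equilibrium or is relatively periodic, and its closure is a torus with a linear flow. In each case the measure has zero entropy.
\end{proof}

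\section{Horseshoes via averaging}\label{sec:avg}

Slow crossing of a separatrix has a large literature; see \cite{N,KW,NSTV,Bol}. We take three ideas from earlier work: that the gain of energy along a lobe is a derivative of its area \cite{N,KW}, averaging by invariant measures \cite{AV}, and obtaining entropy by stretching paths \cite{KY}. The statements we need are proved below.

Let $Z$ be an open subset of the plane or of a cylinder, with coordinates $z=(Y,P)$. Let $U(q,z)$ be real-analytic on $\R\times Z$. Suppose that on an open set $N\subset Z$ there are analytic roots $a(z)<b(z)$ of $U(\cdot,z)$ with $U_q(a,z)>0>U_q(b,z)$. Put
\[
\D=\{z\in N:\ U(\cdot,z)\ge0\text{ on }[a,b]\},\qquad J(z)=2\int_a^b\sqrt U\,dq\quad(z\in\D).
\]
Let $\Gamma$ be the set of $z\in\D$ for which $U(\cdot,z)$ has a zero in $(a,b)$.

\begin{definition}\label{def:adm}
$U$ is \emph{admissible} if $N,a,b$ can be chosen so that the following hold.
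\begin{enumerate}
\item[(A1)] For $z\in\Gamma$ there is exactly one zero $\sigma\in(a,b)$, and $U_{qq}>0$, $\nabla_zU\ne0$ there.
\item[(A2)] $J|\Gamma$ attains a maximum $J_*$, and $\{z\in\D:J\ge c\}$ is compact for some $c<J_*$.
\item[(A3)] Let $J_a$ and $J_b$ be the contributions of $[a,\sigma]$ and $[\sigma,b]$ to $J|\Gamma$. If $k_a,k_b$ are non-negative integers, not both zero, then $k_aJ_a+k_bJ_b$ is not constant on any arc of $\Gamma$.
\end{enumerate}
\end{definition}

By (A1), $\Gamma$ is an analytic curve and the lobe areas $J_a,J_b$ are analytic on it. Admissibility is unchanged if $q$ or $U$ is multiplied by a positive constant, or if $z$ undergoes a linear change.

Fix an admissible $U$, and let $H=\frac12(p^2-U)$. Let $H_n\to H$ in $C^\infty$ on compact sets, and let $\delta=\delta_n\to0^+$. With $\{p,q\}=1$, $\{P,Y\}=\delta$ and $\nabla^\perp=(\partial_P,-\partial_Y)$, the equations of motion are
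\begin{equation}\label{eq:sf}
\dot q=\partial_pH_n,\qquad \dot p=-\partial_qH_n,\qquad \dot z=\delta\,\nabla^\perp H_n .
\end{equation}
Our aim is a horseshoe in $\{H_n=0\}$. The \emph{slow time} is $\tau=\delta t$, and the \emph{frozen} system is the one with $\delta=0$.

\subsection{The averaged flow}
For $z\in\D$ let $C_z=\{p^2=U,\ a\le q\le b\}$. If $z\notin\Gamma$, this is a periodic orbit of the frozen flow of $H$; let $\omega(z)$ be the reciprocal of its period. If $z\in\Gamma$, it is a figure eight; put $\omega(z)=0$. In both cases $C_z$ carries a unique invariant probability measure. Let $V(z)$ be the mean of $\nabla^\perp H$ for this measure. Then $V$ and $\omega$ are continuous on $\D$. Since $\nabla J=-\oint\nabla_zH\,dt$, we have $V=-\omega\nabla^\perp J$ off $\Gamma$.

An \emph{averaged solution} is a solution of $dz/d\tau=V(z)$ in $\D$. Its \emph{clock} is $\int\omega\,d\tau$.

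Near $\Gamma$, continue $\sigma(z)$ as a local minimum of $U$, and put $e(z)=\frac12U(\sigma(z),z)$. There $\D=\{e\ge0\}$ and $\Gamma=\{e=0\}$. On $\Gamma$ we have $V=-\nabla^\perp e$, which is non-zero and tangent to $\Gamma$. Choose local analytic coordinates $(u,e)$ in which $-\nabla^\perp e=\partial_u$, and write $'$ for $d/du$ along $\Gamma$. Differentiating the area of a lobe gives
\begin{equation}\label{eq:lobe}
J_i'=-\int_{\text{lobe }i}V\cdot\nabla_zH\,dt=-\int_{\text{lobe }i}\nabla e\cdot\nabla^\perp H\,dt,\qquad i\in\{a,b\}.
\end{equation}

By the analytic Morse lemma, $U=2e+\tilde q^2$ near $\sigma$. Integration gives the classical expansion $J=A_0-A_1e\log e$, with $A_0,A_1$ analytic and $A_1>0$. So $J_u$ is continuous up to $\Gamma$, and for small $e>0$
\begin{equation}\label{eq:near}
0<J_e\le C|\log e|,\qquad J_{ee}<0,\qquad \frac{du}{d\tau}=\omega J_e,\qquad \frac{de}{d\tau}=-\omega J_u .
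\end{equation}
Level curves of $J$ reach $\Gamma$ in finite slow time, since $du/d\tau$ is close to $1$. An averaged solution may then \emph{slide} along $\Gamma$, with $du/d\tau=1$. By \eqref{eq:near}, it cannot leave $\Gamma$ while $J'>0$.

Call the points of $\Gamma$ where $J=J_*$ \emph{gates}. There are finitely many, and at each we normalize $u=0$. Choose $c_0<J_*$ so close to $J_*$ that:
\begin{itemize}
\item $K=\{J\ge c_0\}$ is compact;
\item $K\cap\Gamma$ consists of one short arc through each gate, with $J'>0$ before the gate and $J'<0$ after it;
\item $J$ has no critical value in $[c_0,J_*)$ on $\D\setminus\Gamma$.
\end{itemize}
The last condition can be met because $J$ is analytic off $\Gamma$ and has no critical points near $\Gamma$.

For $c_0<c<J_*$, the curve $J=c$ has an \emph{entry point} on $\Gamma$ before each gate and an \emph{exit point} after it. The level arc that starts at an exit point ends at the entry point of some gate, and by continuity this gate is independent of $c$. Select a cycle of the resulting map on gates, and index it cyclically, so that arcs run from gate $i$ to gate $i+1$. Let $\Theta_i(c)$ be the clock of the arc at level $c$. It is the time that the flow of $-\nabla^\perp J$ takes to traverse the arc, and it is continuous in $c$.

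\begin{lemma}\label{lem:twist}
$\Theta_i$ is not constant on any interval $(c,J_*)$.
\end{lemma}

\begin{proof}
Suppose that it is. Cut the arc near its two gates at $|u|=u_0$, for a small fixed $u_0$. For $c$ near $J_*$, the middle part joins two transversals inside a fixed compact subset of $\D\setminus\Gamma$. Its clock is bounded. It is therefore a smooth function of $c$ up to $J_*$, and differs from its limit by $O(J_*-c)$.

The initial part is a graph $e=e(u,c)$ over $[u_c,u_0]$, where $J(u_c,0)=c$. Its clock is
\[
\int_{u_c}^{u_0}\frac{du}{J_e(u,e(u,c))}.
\]
By \eqref{eq:near} the integrand increases with $c$. Analyticity gives $J_*-J(u,0)\ge u^m$ for some $m$ and all small $u>0$. Also $J(u,e)-J(u,0)\le\sqrt e$ for small $e$, so $e(u,J_*)\ge u^{2m}$. The limit of this clock as $c\to J_*$ therefore exceeds its value at $c$ by at least
\[
\int_0^{u_c}\frac{du}{J_e(u,e(u,J_*))}\ \ge\ \frac{u_c}{C|\log u_c|}.
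\]
The clock of the final part increases with $c$ for the same reason. Since $J_*-c=O(u_c^2)$, we get $\Theta_i(J_*^-)>\Theta_i(c)$ for $c$ near $J_*$, a contradiction.
\end{proof}

\subsection{Chains}
Let $N_1\Subset N$ be a small neighbourhood of $K$. Let $M_n$ be the part of $\{H_n=0\}$ over $N_1$ that is close to $\{H=0,\ a\le q\le b\}$. Because $a$ and $b$ are simple roots, for large $n$ an orbit stays in $M_n$ as long as $z\in N_1$.

The sets $S_a,S_b\subset M_n$ on which $p=0$ and $q$ is near $a(z)$ or $b(z)$ are transverse to the flow. A \emph{hit} is a visit to $S_a\cup S_b$, and a \emph{passage} is the orbit segment between consecutive hits. A passage is \emph{direct} if it joins the two different sections. A \emph{chain} is a finite string of consecutive direct passages in $M_n$.

\begin{lemma}\label{lem:avg}
Take a chain for each $n$, with slow durations tending to a finite positive limit. Along a subsequence, their $z$-components converge uniformly in slow time to an averaged solution. Moreover, $\delta/2$ times the number of hits up to time $\tau$ converges uniformly to its clock.
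\end{lemma}

\begin{proof}
A uniform limit $z(\tau)$ exists by the Arzel\`a--Ascoli theorem. Over a point of $\overline{N_1}\setminus\D$ the frozen level consists of two ovals, each meeting only one section. Nearby orbits hit the same section repeatedly, so $z(\tau)\in\D$.

Let $z\in\D$ and $\varepsilon>0$. By unique ergodicity there is a large $R$ such that the mean of $\nabla^\perp H$ over any frozen orbit segment of length $R$ in $C_z$ is within $\varepsilon$ of $V(z)$. We may also assume that such a segment has $2\omega(z)R$ hits, up to an error $\varepsilon R$. By continuous dependence, both statements hold with $2\varepsilon$ for orbits of \eqref{eq:sf} over a neighbourhood of $z$, once $n$ is large. Cover the limit path by finitely many such neighbourhoods, cut the chains into pieces accordingly, and sum.
\end{proof}

Near $\Gamma\cap K$ the frozen system of $H_n$ has a saddle close to $(\sigma,0)$. Let $-e_n(z)$ be the value of $H_n$ there, so that $e_n\to e$. The Morse lemma with parameters gives coordinates $\xi_\pm$ near the saddle, with derivatives bounded uniformly in $n$, such that
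\begin{equation}\label{eq:morse}
H_n=\xi_+\xi_--e_n(z),\qquad \dot\xi_\pm=\pm\Lambda\,\xi_\pm+O(\delta).
\end{equation}
Here $\Lambda$ is a Jacobian, and $\Lambda\ge\lambda>0$ in a fixed small box about the saddle.

Put $t_\delta=2|\log\delta|/\lambda$. A passage near $\Gamma$ is \emph{short} if it lasts at most $t_\delta$. Otherwise it is \emph{long}; this includes the case where there is no further hit. The \emph{height} of a short passage is the value of $e_n$ at its midpoint in time. The height of a long passage is $0$.

\begin{lemma}\label{lem:height}
Let $w\in\Gamma\cap K$ and $\varepsilon>0$. There is a neighbourhood $W$ of $w$ with the following property for large $n$. Take a hit on $S_i$ over $W$, and let $E^-$ and $E^+$ be the heights of the passages before and after it. Then:
\begin{enumerate}
\item[(i)] $|E^+-E^-+\delta J_i'(w)|\le\varepsilon\delta$;
\item[(ii)] if either passage is short, with duration $T$ and height $E$, then $|E|\le C\exp(-\lambda T)$;
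\item[(iii)] if either passage has height $|E|\ge\varepsilon\delta$, then it is direct exactly when $E>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After the hit, the orbit follows a separatrix into the box in bounded time. If it leaves the box, it does so near a separatrix, and the next hit comes in bounded time. The same holds backwards.

Parametrize either passage by $[0,T]$. If it is long, keep only the part of length $T=t_\delta$ adjacent to the hit. Integrate \eqref{eq:morse} forwards for $\xi_-$ and backwards for $\xi_+$. Since $\delta\le\exp(-\lambda T/2)$, the distance to the saddle is at most
\begin{equation}\label{eq:dist}
C\big(\exp(-\lambda t)+\exp(-\lambda(T-t))\big).
\end{equation}
On $M_n$ we have $e_n=\xi_+\xi_-$ in the box. This proves (ii), and shows that $e_n=O(\delta^2)$ at $t=T/2$ in the long case.

Next, $\dot e_n=\delta\phi_n$, where $\phi_n=\nabla e_n\cdot\nabla^\perp H_n$. At the saddle $\nabla_zH_n=-\nabla e_n$. So $\phi_n$ vanishes there, and it obeys the bound \eqref{eq:dist}. Integrate $\phi_n$ between the two midpoints. As $n\to\infty$ and the hit approaches $w$, dominated convergence and \eqref{eq:lobe} show that the integral tends to $-J_i'(w)$. This proves (i).

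The same bound gives an $R$, independent of $n$, such that $|e_n-E|<\varepsilon\delta$ on $[R,T-R]$. We have $T>2R$ if $W$ is small and $n$ is large. If $|E|\ge\varepsilon\delta$, the orbit thus stays in one quadrant of the box during this interval, with $\xi_+\xi_-$ of the sign of $E$. A positive quadrant leads from one lobe to the other, and a negative quadrant leads back to the same lobe. This proves (iii).
\end{proof}

Call $w\in\Gamma$ \emph{generic} if $k_aJ_a'(w)+k_bJ_b'(w)\ne0$ for all $(k_a,k_b)$ as in (A3). All but countably many points are generic.

\begin{lemma}\label{lem:slide}
Let $w\in\Gamma\cap K$ and $J'(w)\neq0$.
\begin{enumerate}
\item[(i)] Chains of short passages cannot converge to a solution that slides through $w$.
\item[(ii)] Let $w$ be generic. Suppose that chains converge to a solution that slides through $w$ at an interior time $\tau_0$. Then they have no hits at slow times tending to $\tau_0$.
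\item[(iii)] Let $J'(w)<0$ and $J_i'(w)<0$. Take hits on $S_i$ that end direct passages and whose $z$-components tend to $w$. Then their forward orbits are chains for a fixed slow time, and converge to the level arc that leaves $\Gamma$ at $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Restrict to subchains near $w$. Their heights $E_k$ lie in $[-\eta_n,\eta_n]$, with $\eta_n\to0$. Since hits alternate, Lemma \ref{lem:height}(i) shows that $E_{k+2}-E_k$ has a fixed sign and modulus at least $\delta|J'(w)|/2$. At most four heights are smaller in modulus than this gap. Applying Lemma \ref{lem:height}(ii) to the others bounds the slow duration by
\[
4\delta t_\delta+C\int_0^{\eta_n}\log(C/E)\,dE,
\]
which tends to $0$.

(ii) Suppose that there are such hits. Take the maximal cluster of hits that are joined to the given one by short passages. By (i), its slow duration tends to $0$. So it converges to $w$, and it has a long passage on each side. Both of these have height $0$. Summing Lemma \ref{lem:height}(i) over the hits of the cluster gives
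\[
\sum\big(J_i'(w)+o(1)\big)=0.
\]
Two consecutive terms add up to $J'(w)+o(1)$, so the number of terms is bounded. In the limit we obtain a relation $k_aJ_a'(w)+k_bJ_b'(w)=0$, contrary to genericity.

(iii) Take $\varepsilon$ much smaller than $|J'(w)|$ and $|J_i'(w)|$. The passage before the hit is direct, so its height exceeds $-\varepsilon\delta$. The first hit adds about $\delta|J_i'(w)|$ to the height, and each pair of alternating hits adds about $\delta|J'(w)|$. By induction, using Lemma \ref{lem:height}, all later passages have height at least $\varepsilon\delta$, as long as $z\in W$. They are therefore short and direct.

By (i), a limit solution does not slide initially. By \eqref{eq:near}, $e$ is non-decreasing along it. So it leaves $\Gamma$ at once and follows the level $J=J(w)$.
\end{proof}

\subsection{The horseshoe}
Choose $\bar u>0$ such that $J(u,0)>c_0$ for $|u|\le\bar u$ at every gate. By Lemma \ref{lem:twist}, there is an interval $I_i\subset(0,\bar u)$ at whose two ends $\Theta_i(J(u,0))$ takes different values. We take $I_i$ closed, and so short that one of $J_a',J_b'$ is negative throughout it. Let $S^i$ be the corresponding section.

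Consider the rectangle $\{u\in I_i,\ |e|\le\eta\}$ at gate $i$. For a point $z$ in it with $e\ge0$, follow the level arc to its entry point and then slide to gate $i+1$. Let $\Theta(z)$ be the clock of this journey, and let $\tau(z)$ be its slow duration. For $e<0$ use the values at $(u,0)$. Both functions are continuous. Fix $\eta$ so small that $J\le c_1<J_*$ on the part of the rectangle in $\D$, and that
\[
\Theta\ge\theta_2\ \text{ on one side }u\in\partial I_i,\qquad \Theta\le\theta_1<\theta_2\ \text{ on the other}.
\]

Let $R_i$ be the set of points of $S^i$ over the rectangle that end a direct passage. A \emph{crossing} of $R_i$ is a path in $R_i$ that joins these two sides. For large $n$ the path $e=\eta/2$ is one.

\begin{lemma}\label{lem:cover}
Let $\theta\in(\theta_1,\theta_2)$. Let $\nu=\nu_n$ satisfy $\delta\nu/2\to\theta$, with the parity that takes $S^i$ to $S^{i+1}$ in $\nu$ direct passages. For large $n$, every crossing of $R_i$ has a subpath along which the next $\nu$ passages form chains whose end points make a crossing of $R_{i+1}$. These chains have bounded slow duration and stay within $o(1)$ of $K$. Their end points are within $o(1)$ of $\Gamma$.
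\end{lemma}

\begin{proof}
It suffices to treat an arbitrary sequence of crossings, passing to subsequences freely. Points of $R_i$ accumulate only over $\D$, as in Lemma \ref{lem:avg}. By Lemmas \ref{lem:avg} and \ref{lem:slide}(iii), their orbits are chains that follow the level arc up to any slow time before it reaches the entry point. A limit of longer chains must then slide towards the gate.

Parametrize the crossing by $s\in[0,1]$, with starting points $z(s)$ and with $\Theta(z(0))\ge\theta_2$. Let $t_j(s)$ be the time of the $j$-th hit, and put
\[
\psi_j(s)=\delta t_j(s)-\tau(z(s)).
\]
If that hit occurs while the limit solution is sliding, then $\psi_j$ is its $u$-coordinate at gate $i+1$, up to $o(1)$.

At $s=0$ the first $\nu$ passages form a chain that ends before the entry point, because $\theta<\theta_2$. Let $[0,s_1]$ be the largest interval on which they form a chain with $\psi_\nu\le\bar u$. Limits of such chains stay in $K$, by the choice of $\bar u$. The chains therefore lie over a compact subset of $N_1$. By transversality the interval is indeed closed, the functions $\psi_j$ with $j\le\nu$ are continuous on it, and either $s_1=1$ or $\psi_\nu(s_1)=\bar u$.

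We claim that
\begin{equation}\label{eq:claim}
\Theta(z(s))\ge\theta-o(1)\qquad\text{uniformly on }[0,s_1].
\end{equation}
If not, there are $s^{(n)}\in[0,s_1]$ and $\tilde\theta$ with $\lim\Theta(z(s^{(n)}))<\tilde\theta<\theta$. Take $j$ with $\delta j/2\to\tilde\theta$. The clock stands still on $\Gamma$, so the $j$-th hit for $s^{(n)}$ comes after the gate. That is, $\liminf\psi_j(s^{(n)})\ge0$.

Choose a generic $w\in\Gamma$ just before gate $i+1$, with $J(w)>c_1$. It lies beyond all the entry points in question, so $\psi_j(0)<u(w)<0$ for large $n$. Hence $\psi_j(s)=u(w)$ for some intermediate $s$. For these parameters the $j$-th hit tends to $w$. The clock has still to advance by $\theta-\tilde\theta>0$, so the limit solution slides through $w$ at an interior time. This contradicts Lemma \ref{lem:slide}(ii) and proves \eqref{eq:claim}.

Since $\Theta(z(1))\le\theta_1$, it follows that $s_1<1$ and $\psi_\nu(s_1)=\bar u$. It also follows that no limit solution leaves $\Gamma$ after its entry point, for its clock would then exceed $\theta$. Take a subinterval on which $\psi_\nu$ runs from $0$ to $\bar u$ within $[0,\bar u]$. There the $\nu$-th hit has coordinates $(u,e)=(\psi_\nu,0)+o(1)$. A further subinterval gives a crossing of $R_{i+1}$.
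\end{proof}

\begin{theorem}\label{thm:crit}
Let $U$ be admissible, let $A>0$, and let $f(q,z)$ be smooth. Suppose that
\[
H_n\to\tfrac12\big(A(p+f)^2-U\big)
\]
in $C^\infty$ on compact sets, and that $0\ne\delta_n\to0$. Then for all large $n$ the flow \eqref{eq:sf} has a horseshoe in $\{H_n=0\}$.
\end{theorem}

\begin{proof}
The time-one map of the hamiltonian $\int_0^qf\,dq$ is canonical for each $n$, and it tends to $(q,p,z)\mapsto(q,p-f,z)$. So we may take $f=0$. Dividing by $A$, and changing the sign of $P$ if necessary, we may take $A=1$ and $\delta_n>0$.

For each $i$, apply Lemma \ref{lem:cover} with two values $\theta'<\theta''$, and call the corresponding integers $\nu'<\nu''$. Choose $\theta''-\theta'$ smaller than the clock of every level arc that starts in $I_{i+1}$. By nested compact intervals, every infinite sequence of choices between $\nu'$ and $\nu''$ is realized by a forward orbit.

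Compare two sequences at the first place where they differ, and look $\nu''$ hits further on. One orbit is then within $o(1)$ of $\Gamma$. By Lemmas \ref{lem:slide}(iii) and \ref{lem:avg}, the other has advanced by the clock $\theta''-\theta'$ along a level arc from $I_{i+1}$. Its distance from $\Gamma$ is bounded below by a constant $2d>0$.

Fix a large $n$, and take the closure of the set of all hits of these orbits. It is compact. The next-hit map is a continuous self-map of it, with bounded return time. This map has $2^m$ orbits that are $d$-separated within $m\max\nu''$ steps, so it has positive topological entropy. Hence the flow has a compact invariant set of positive entropy, without equilibria, in a three-dimensional energy level. Such a smooth flow has a horseshoe, by Katok's theorem \cite{K} in its version for flows \cite{LY}.
\end{proof}

\section{The separatrix areas and the classification}\label{sec:app}

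\subsection{Four admissible functions}

\begin{lemma}\label{lem:models}
The following functions are admissible:
\begin{align*}
U_1&=1-Y^2-(P+q^2/2)^2, & U_2&=1-(P+\beta(Y)q^2/2)^2,\\
U_3&=1-(P+Yq+q^3/6)^2, & U_4&=1-(P-q/Y+Yq^3/6)^2\quad(Y>0).
\end{align*}
Here $\beta>0$ is analytic and non-constant. Either $Y$ ranges over a circle, or $Y\in\R$ and $\beta\to\infty$ as $|Y|\to\infty$.
\end{lemma}

\begin{proof}
For $U_1$ take $N=\{|Y|<1,\ P<\sqrt{1-Y^2}\}$, and let $a=-b$ be the outermost roots. Then $\D$ is the open unit disc together with the open half circle $\Gamma$ on which $P<0$. Condition (A1) holds with $\sigma=0$. On $\Gamma$, $J_a=J_b$ is a positive multiple of $|P|^{3/2}$, and $J\to0$ at the rest of the circle. This gives (A2) and (A3).

For $U_2$ take $N=\{P<1\}$ and the outermost roots. Then $\D=\{-1\le P<1\}$, $\Gamma=\{P=-1\}$ and $J_a=J_b$. Also $J=\beta^{-1/2}j(P)$, where $j$ is continuous and $j(1)=0$. All three conditions follow.

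For $U_3$ write $F=P+Yq+q^3/6$. Put $\alpha=\sqrt{-2Y}$ for $Y<0$, and $\alpha=0$ otherwise. The critical values of $F$ are $F(\mp\alpha)=P\pm\alpha^3/3$. On $\{|P|+\alpha^3/3<1\}$ the equations $F=-1$ and $F=1$ have unique simple roots $a$ and $b$. These continue analytically across the arcs
\[
\Gamma_\pm=\{\pm P+\alpha^3/3=1,\ 0<\alpha<\alpha_1\},\qquad \alpha_1=3^{1/3}.
\]
Let $N$ be this region together with thin neighbourhoods of the two arcs. The arcs are exchanged by $(q,P)\mapsto(-q,-P)$, so we consider only $\Gamma_+$. There
\[
1-F=(q+\alpha)^2(2\alpha-q)/6,
\]
and (A1) holds with $\sigma=-\alpha$ and $b=2\alpha$.

The area $J_a$ extends analytically to all $\alpha>0$. It is positive, and it tends to $0$ as $\alpha\to\infty$, because the lobe has width at most $2/\sqrt\alpha$. So $J_a$ is non-constant, and its derivative is bounded near $\alpha_1$. On the other hand,
\[
\frac{dJ_b}{d\alpha}=2\sqrt6\,\alpha\int_{-\alpha}^{2\alpha}\frac{F\,dq}{\sqrt{(2\alpha-q)(1+F)}}\ \longrightarrow\ -\infty\qquad(\alpha\to\alpha_1).
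\]
Indeed, the part where $F\ge0$ stays bounded, while $1+F$ acquires a double zero at $q=\alpha_1$. By analyticity, a relation as in (A3) would hold on all of $\Gamma_+$. That forces $k_b=0$ and then $k_a=0$. So (A3) holds.

The function $J$ extends continuously to $\overline\D$ and tends to $0$ as $Y\to\infty$. The set $\overline\D\setminus\D$ consists of the rays $\{|P|=1,\ Y\ge0\}$ and the corner $\{P=0,\ \alpha=\alpha_1\}$. On the rays $b-a\le12^{1/3}$, so $J<5$. At the corner $F(2\alpha_1\cos t)=\cos3t$, so
\[
J=4\alpha_1\int_0^\pi|\sin3t|\sin t\,dt=3\sqrt3\,\alpha_1>7 .
\]
Along $\Gamma_\pm$, $J$ decreases as the corner is approached. Hence $\sup_\Gamma J$ exceeds the supremum of $J$ on $\overline\D\setminus\D$. This proves (A2).

For $U_4$, the substitution $q=Y^{-1/3}\tilde q$ gives $U_3$ with $\alpha^2=2Y^{-4/3}$. We thus obtain the part $\alpha>0$ of the previous picture, with all areas multiplied by a constant times $\sqrt\alpha$. Now $J$ and $J_a$ tend to $0$ as $\alpha\to0$, and the behaviour at the corner is unchanged. The same argument applies.
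\end{proof}

\subsection{The hamiltonians}

\begin{lemma}\label{lem:nonmet}
The Euler field of every metric on $L_{5,5}$, $L_{6,11}$, $L_{6,12}$ or $L_{6,16}$ has a horseshoe.
\end{lemma}

\begin{proof}
For $L_{5,5}$ use the chart
\begin{equation}\label{eq:55}
(X_1,\dots,X_5)=(p,\ P+q^2/2,\ \epsilon q,\ Y,\ \epsilon^2),\qquad \{p,q\}=\epsilon,\quad\{P,Y\}=\epsilon^2 .
\end{equation}
After a time change this has $\delta=\epsilon$. As $\epsilon\to0$, $2h$ tends to a positive definite form in $p$, $P+q^2/2$ and $Y$. Complete squares and apply a shear $P\mapsto P+tY$. The form becomes
\[
A(p+f)^2+A'(P+q^2/2)^2+A''Y^2,\qquad A,A',A''>0 .
\]
Theorem \ref{thm:crit} applies to $h-\frac12$, with a rescaling of $U_1$.

The algebras $L_{6,11}$ $(\kappa=1)$ and $L_{6,12}$ $(\kappa=0)$ have brackets
\[
[X_1,X_2]=X_3,\quad[X_1,X_3]=X_4,\quad[X_1,X_4]=[X_2,X_5]=X_6,\quad[X_2,X_3]=\kappa X_6 .
\]
With $\{p,x\}=1$ and $\{\hat P,Y\}=\epsilon^7$, a chart is given by
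\begin{gather*}
X_1=p,\qquad X_2=\hat P+\kappa Yx+\epsilon^2x^2/2+\epsilon^7x^3/6,\\
X_3=\partial_xX_2,\qquad X_4=\partial_x^2X_2,\qquad X_5=Y,\qquad X_6=\epsilon^7 .
\end{gather*}
Put $q=\epsilon x+\kappa Y/\epsilon$ and $P=\hat P-\kappa^2Y^2/(2\epsilon^2)-\kappa\epsilon^5p$. The only non-zero brackets of $q,p,Y,P$ are $\{p,q\}=\epsilon$ and $\{P,Y\}=\epsilon^7$. In these coordinates
\[
(X_1,\dots,X_6)\to(p,\ P+q^2/2,\ 0,\ 0,\ Y,\ 0),
\]
and we conclude as before.

The algebra $L_{6,16}$ has $[X_1,X_j]=X_{j+1}$ for $j=2,3,4$, and $[X_2,X_5]=-[X_3,X_4]=X_6$. With $\{p,q\}=1$, $\{P,Y\}=\epsilon$ and $Y>0$, a chart is given by
\begin{gather*}
X_1=p,\qquad X_2=P-(1+\epsilon p)q/Y+Yq^3/6,\\
X_3=\partial_qX_2,\qquad X_4=Yq,\qquad X_5=Y,\qquad X_6=\epsilon .
\end{gather*}
Since the algebra is graded, multiplying $X_j$ by $\epsilon^{j-2}$ for $j\ge3$ gives another chart. In it, $2h$ tends to $A(p+f)^2+A'(1-U_4)$ with $A,A'>0$. Apply Theorem \ref{thm:crit} to $h-A'/2$.
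\end{proof}

\begin{lemma}\label{lem:met}
In cases {\rm(2)} and {\rm(3)} of Lemma \ref{lem:types}, $E_h$ has a horseshoe.
\end{lemma}

\begin{proof}
In case (2) take
\begin{equation}\label{eq:56}
\tilde B=\begin{cases}x^2/2+\delta y,\quad \delta=\epsilon/(2c),&k=2,\\ x^2/2+\delta y+c\epsilon x^k,\quad \delta=\epsilon^k,&k\ge3.\end{cases}
\end{equation}
Then $\epsilon\tilde B(\epsilon r)\in\B$; note that $x^2\in\B$ if $k\ge3$. Put $q=x$, $Y=\delta y$, $v_1=p$ and $v_2=P+\int_0^q\tilde B\,dx$. This turns \eqref{eq:mag} into $\{p,q\}=1$, $\{P,Y\}=\delta$. By \eqref{eq:scale}, $2h-1\to p^2-U_3$ as $\epsilon\to0$.

In case (3) let $B_2\in\B$ be the quadratic form, with its sign chosen so that the conic $B_2=1$ is not empty. Parametrize a component of the conic by arclength as $\gamma(Y)$. Write $\nabla B_2=\beta n$ along it, with $(n,\gamma')$ an oriented orthonormal frame. The conic is an ellipse other than a circle, or a hyperbola. So $\beta$ is as in Lemma \ref{lem:models}.

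Take $\delta=\epsilon$ and $\tilde B(r)=(B_2(\delta r)-1)/\delta$. In the tubular coordinates $r=\gamma(Y)/\delta+qn(Y)$ we have $\tilde B=\beta q+O(\delta)$. The euclidean metric is $dq^2+\ell^2\delta^{-2}dY^2$, with $\ell=1+O(\delta)$. Write the normal and tangential components of $v$ as $p$ and $(P+\int_0^q\tilde B\ell\,dq)/\ell$. Again $\{p,q\}=1$ and $\{P,Y\}=\delta$, and now $2h-1\to p^2-U_2$.

In both cases Theorem \ref{thm:crit} applies.
\end{proof}

\subsection{The Melnikov function for $\el$}

\begin{lemma}\label{lem:ell}
In case {\rm(4)} of Lemma \ref{lem:types}, if $Q$ is not rotation-invariant, then $E_h$ has a horseshoe.
\end{lemma}

\begin{proof}
An element of $\B$ is determined by the values at $0$ of $B$, $\nabla B$ and $\Delta B$. So $Q$ is an invariant form plus
\[
B\langle w,\nabla B\rangle+S(\nabla B)+\Delta B\,\langle w',\nabla B\rangle,
\]
where $S$ is a traceless quadratic form and $(w,S,w')\ne0$.

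Take $\tilde B=(\rho^2-R^2)/(2R)$ in polar coordinates $(\rho,\vartheta)$. By \eqref{eq:scale},
\[
h=h_\epsilon+c\,\epsilon^m\big(g(\rho)\cos l(\vartheta-\vartheta_0)+O(\epsilon)\big),\qquad c\ne0 .
\]
Here $h_\epsilon$ is rotation-invariant and tends to $h_0=\frac12|v|^2$. According as the first non-zero term is $w$, $S$ or $w'$, we have
\[
(m,l,g)=(3,1,\tilde B\rho/R),\qquad(4,2,\rho^2/R^2),\qquad(5,1,\rho/R).
\]

Let $q=\rho-R$, and let $RP$ be the momentum conjugate to $\vartheta$. Then
\[
2h_0=p^2+v_\vartheta^2,\qquad v_\vartheta=\frac1\rho\Big(RP+\int_R^\rho\tilde B\rho\,d\rho\Big),\qquad\dot\vartheta=\frac{v_\vartheta}\rho .
\]
As $R\to\infty$, $v_\vartheta\to P+q^2/2$. For $P=-1$ the limit system has a saddle at energy $\frac12$, with homoclinic orbit $q=2\operatorname{sech}t$. By the implicit function theorem, for large $R$ the level $h_0=\frac12$ contains a hyperbolic circular orbit with a rotation-invariant family of homoclinic orbits. Let $g_*$ and $\dot\vartheta_*\ne0$ be the values of $g$ and $\dot\vartheta$ on the circular orbit.

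Make a near-identity canonical change generated by a multiple of $\sin l(\vartheta-\vartheta_0)$. It replaces $g$ by $g-g_*\dot\vartheta/\dot\vartheta_*$, which vanishes on the circular orbit. The Melnikov function \cite{R} is then a non-zero multiple of the derivative of $\varphi\mapsto\operatorname{Re}(I\exp(il\varphi))$, where
\[
I=\int_{-\infty}^\infty\big(g-g_*\dot\vartheta/\dot\vartheta_*\big)\exp(il\vartheta(t))\,dt
\]
is taken along the symmetric homoclinic orbit with $\vartheta(0)=0$.

The integrand decays exponentially, uniformly in $R$. As $R\to\infty$, we have $\vartheta(t)\to0$ and $\dot\vartheta/\dot\vartheta_*\to1-q^2/2$. Hence $I\to\int q\,dt=2\pi$ in the first case, and $I\to\frac12\int q^2\,dt=4$ in the other two.

Fix $R$ with $I\ne0$. The Melnikov function then has simple zeros. The separatrices of $h_\epsilon$ coincide for every small $\epsilon$. So the splitting for $h$, divided by $\epsilon^m$, converges in $C^1$ to the Melnikov function. This gives a transverse homoclinic orbit for small $\epsilon$.
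\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:five}]
For $L_{5,6}$, the space $\B$ has dimension three and (b) fails. So case (2) of Lemma \ref{lem:types} holds, with $k=2$. Thus \eqref{eq:55} and \eqref{eq:56} give a horseshoe at $h=\frac12$ for all small $\epsilon>0$. It lies on the orbit where $X_5$ is a fixed non-zero multiple of $\epsilon^2$ or of $\epsilon^3$, respectively. The scalings $\mu\mapsto t\mu$ carry these levels onto all sufficiently high levels of any given regular orbit.

An analytic first integral $F$ is constant on an open subset of any energy level that contains a horseshoe \cite[Chapter III]{M}. So $dF\wedge dh$ vanishes on a subset of $\mathcal O$ of positive measure, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Lemma \ref{lem:zero} shows that (a)--(c) are sufficient. Suppose that all three fail. By Lemma \ref{lem:red}(i), it is enough to find a horseshoe of $E_h$.

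For metabelian algebras with two generators, use Lemmas \ref{lem:types}, \ref{lem:met} and \ref{lem:ell}.

The free nilpotent algebra of rank two and step three satisfies (b). Those of rank two and higher step map onto $L_{5,6}$. Those of rank and step at least three map onto $L_{5,5}$. Now use Lemma \ref{lem:red}(ii).

In dimension at most six, the algebras of step at least three in the list of \cite{dG} fall into five groups.
\begin{itemize}
\item $L_{4,3}$, $L_{5,3}$, $L_{5,7}$, $L_{6,3}$, $L_{6,7}$, $L_{6,18}$ and $L_{6,25}$ have an abelian ideal of codimension one. $L_{5,9}$ and $L_{6,9}$ have a centre of codimension three. All of these satisfy (b).
\item $L_{5,6}$, $L_{6,17}$, $L_{6,21}(0)$ and $L_{6,21}(\pm1)$ are metabelian with two generators.
\item $L_{5,5}$, $L_{6,11}$, $L_{6,12}$ and $L_{6,16}$ are covered by Lemma \ref{lem:nonmet}.
\item $L_{6,5}$, $L_{6,13}$, $L_{6,23}$, $L_{6,24}(0)$ and $L_{6,24}(\pm1)$ become $L_{5,5}$ modulo $X_6$, and $L_{6,19}(0)$ does so modulo $X_5-X_6$. The algebras $L_{6,6}$, $L_{6,14}$ and $L_{6,15}$ become $L_{5,6}$ modulo $X_6$.
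\item $L_{6,10}$, $L_{6,19}(\pm1)$ and $L_{6,20}$ are the excluded algebras.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
The nilradical of a Borel subalgebra of split $G_2$ is $L_{6,16}$. For $B_n$ $(n\ge3)$ and $F_4$, send the short and long simple root vectors at the double bond to $X_1$ and $X_2$. Send the other neighbour of that long root to $X_4$, and the remaining simple root vectors to $0$. The Serre relations hold, so the nilradical maps onto $L_{5,5}$. This proves the assertion about these groups in Section \ref{sec:intro}.
\end{remark}

\begin{remark}
The preprint \cite{O} includes $L_{5,5}$ among the algebras said to carry an integrable metric. It attributes to this algebra the skew derivations $X_1\mapsto\alpha X_2$, $X_2\mapsto-\alpha X_1+\beta X_4$, $X_4\mapsto-\beta X_2$. Applying such a derivation to $[X_1,X_4]=0$ gives $\alpha X_5-\beta X_3=0$. So these maps are derivations only when they vanish, and they supply no first integral.
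\end{remark}

\end{document}
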